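\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}

\begin{center}
{\Large\bf Optimal conflict-avoiding codes with large weight and worst-case length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip12pt

\noindent {\bf Abstract:}
Conflict-avoiding codes (CACs) serve as protocol sequences for a collision channel without feedback. Let $M(L,w)$ be the size of an optimal CAC of length $L$ and weight $w$. Shum and Wong proved that the upper limit of $M(L,w)/L$ as $L\to\infty$ is $1/(2w-2)$. In this paper the lower limit is shown to be $(1+o(1))/(4w)$ as $w\to\infty$, so the worst lengths support only half as many users as the best ones. The loss occurs throughout the range $w\to\infty$, $L/w^2\to\infty$; for instance, $M(L,w)\sim L/(4w)$ in this range when $L$ is a factorial. It is also shown that $M(L,w)/L$ has no limit for any $w\geq3$, and the weights for which $M(L,w)\sim L/(2w-2)$ on lengths coprime to $(w-1)!$ are characterized.

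\section{Introduction}

A conflict-avoiding code is a family of binary sequences with small cross-correlation and no condition on the auto-correlation. In a multiple-access collision channel without feedback, each potential user is given one sequence. If the sequences have weight $w$ and at most $w$ users are active, then every active user sends a packet successfully in each period, whatever the delays are (cf. \cite{LT,MMSJ,SWC}).

Let $L$ and $w\geq3$ be positive integers, and write $\Z_L$ for the integers modulo $L$. An $(L,w)$ {\em conflict-avoiding code} (briefly, $(L,w)$-CAC) is a family ${\cal C}$ of $(0,1)$-sequences indexed by $\Z_L$, each of Hamming weight $w$, such that
$$\sum_{i\in\Z_L}x_iy_{i+t}\leq1$$
for all distinct $(x_i),(y_i)\in{\cal C}$ and all $t\in\Z_L$. The members of ${\cal C}$ are its {\em codewords}. Let $M(L,w)$ be the greatest number of codewords in an $(L,w)$-CAC. A code attaining this number is {\em optimal}.

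The main problem on CACs is to determine $M(L,w)$. For weight three, the asymptotic answer is known for all lengths.

\begin{Theorem}\label{thm-three}{\rm\cite{LT,L,JMJ,MFU,FLM}}
As $L\to\infty$,
$$M(L,3)=\left\{\begin{array}{ll}
\frac{7}{32}L+O(1), & \hbox{\rm if } L\equiv0\ ({\rm mod}\ 4);\\[0.4em]
\frac14L+o(L), & \hbox{\rm otherwise.}
\end{array}\right.$$
\end{Theorem}

For $w\geq4$, optimal codes have been found for special families of lengths (see \cite{MMSJ,SWC,LWXZ,WXLSZ}). Shum, Wong and Chen \cite{SWC} obtained a general upper bound from Kneser's theorem, and the behavior at the best lengths was settled by Shum and Wong.

\begin{Theorem}\label{thm-sw}{\rm\cite{SW}}
For every fixed $w$, $\displaystyle\limsup_{L\to\infty}\frac{M(L,w)}{L}=\frac{1}{2w-2}$.
\end{Theorem}

This leaves open the other half of the asymptotic problem: how many codewords can be guaranteed at {\em every} large length? In other words, one asks for
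$$\alpha(w)=\liminf_{L\to\infty}\frac{M(L,w)}{L}.$$
Theorem \ref{thm-three} gives $\alpha(3)=7/32$. For general $w$, we know of no earlier upper bound on $\alpha(w)$ better than $1/(2w-2)$. We shall show that $\alpha(w)\sim1/(4w)$.

The method extends the one used by Pan, Feng, Wang and Wang \cite{PFWW} for optical orthogonal signature pattern codes of weight three, which has a precursor in \cite{JMJ}. They sort codewords into types by their numbers of differences. The economical codewords $\{0,a,2a\}$ must place differences in certain small unions of cosets, so they cannot be too numerous, and a weighted sum of the resulting inequalities bounds the size of the code. For general weight, we obtain the types from Freiman's theorem, and the unions of cosets from sets meeting every progression $\{a,2a,\ldots,ka\}$.

Section \ref{pre} collects the tools. In Section \ref{upper} we prove the following bounds, where $\varphi$ is Euler's function and logarithms are natural.

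\begin{Theorem}\label{main-1}
There is an absolute constant $C$ such that the following hold for every $w\geq3$.
\begin{enumerate}
\item[{\rm(1)}] If $s$ and $D$ are positive integers, $s$ is squarefree, $s\mid D$ and $Ds^2\mid L$, then
$$M(L,w)\leq\frac{L}{4w}+C\left(\frac{DL}{w^2}+\frac{\varphi(s)}{s}\cdot\frac{L}{D}+w\right).$$
\item[{\rm(2)}] There is a positive integer $Q(w)$ such that, whenever $Q(w)\mid L$,
$$M(L,w)\leq\left(1+C\,\frac{\log\log w}{\log w}\right)\frac{L}{4w}.$$
\item[{\rm(3)}] If $p$ is a prime divisor of $w-1$ and $(w-1)p^2\mid L$, then
$$M(L,w)\leq\left(1-\frac{p-1}{p^2w}\right)\frac{L}{2w-2}+16^w.$$
\end{enumerate}
\end{Theorem}

Section \ref{con} gives three constructions. Two of them are standard, and together they match the leading term $L/(4w)$. This leads in Section \ref{det} to the main result.

\begin{Theorem}\label{main-2}
\begin{enumerate}
\item[{\rm(1)}] For every $w\geq3$,
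$$\frac{1}{4w-2}\leq\alpha(w)\leq\left(1+C\,\frac{\log\log w}{\log w}\right)\frac{1}{4w}.$$
Also $\alpha(w)<1/(2w-2)$, so $M(L,w)/L$ does not converge as $L\to\infty$.
\item[{\rm(2)}] For every $\varepsilon>0$ there is an integer $R$ such that, for all $w\geq R$ and $L\geq Rw^2$,
$$\left(\frac14-\varepsilon\right)\frac Lw\leq M(L,w)\leq\left(\frac12+\varepsilon\right)\frac Lw.$$
In this range, $M(L,w)\leq(\frac14+\varepsilon)L/w$ holds whenever $L$ is a factorial, and it holds for at least one of any $Rw$ consecutive lengths.
\end{enumerate}
\end{Theorem}

The range in (2) is best possible up to the constant $R$, because $M(L,w)\leq1$ when $L<w^2$.

Section \ref{det} also shows that the loss is caused by the small prime factors of $L$. Let $\Gamma_k$ be the multiplicative group of rationals generated by the primes up to $k$. We call $k$ a {\em tiling number} if there is a set $T\subseteq\Gamma_k$ such that every element of $\Gamma_k$ is uniquely of the form $jt$ with $j\in\{1,\ldots,k\}$ and $t\in T$.

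\begin{Theorem}\label{main-3}
Fix $w\geq3$, and let $L\to\infty$ through the integers coprime to $(w-1)!$.
\begin{enumerate}
\item[{\rm(1)}] $M(L,w)\geq(1-o(1))L/(2q-2)$, where $q$ is the least prime with $q\geq w$.
\item[{\rm(2)}] If $w-1$ is a tiling number, then $M(L,w)\sim L/(2w-2)$.
\item[{\rm(3)}] Otherwise, the upper limit of $M(L,w)/L$ over these lengths is less than $1/(2w-2)$.
\end{enumerate}
\end{Theorem}

By \cite{FP,BM}, $k$ is a tiling number if $k\leq194$, or if $k+1$ or $2k+1$ is prime. Thus (2) extends the odd case of Theorem \ref{thm-three} to all $w\leq195$ and to infinitely many other weights. The closest earlier result is due to Blackburn and McKee \cite{BM}, who used these tilings to cover $\Z_p\setminus\{0\}$ efficiently by sets $\{\pm a,\ldots,\pm ka\}$ for primes $p$ in a suitable residue class. The tiling condition is equivalent to a coloring problem of Pach and P\'alv\"olgyi \cite{CCP}, for which Wang and Wang \cite{WW} recently gave a counterexample at $k=205$. So case (3) occurs.

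Section \ref{conclusion} describes what remains open.

\section{\label{pre}Preliminaries}

\subsection{Set-theoretic descriptions}

We identify each codeword with its support, a $w$-subset $A$ of $\Z_L$, and put
$$A-A=\{a-b:a,b\in A\},\qquad\Delta A=(A-A)\setminus\{0\}.$$
Both are sets, not multisets. A family of $w$-subsets is an $(L,w)$-CAC exactly when the sets $\Delta A$ are pairwise disjoint. Hence every $(L,w)$-CAC ${\cal C}$ satisfies
\begin{equation}\label{total}
\sum_{A\in{\cal C}}|\Delta A|\leq L-1.
\end{equation}
Since $|\Delta A|\geq w-1$, we always have $|{\cal C}|\leq2L/w$. For distinct codewords $A$ and $A'$, the $w^2$ sums $a+a'$ are distinct, which explains why $M(L,w)\leq1$ for $L<w^2$.

A translate of $\{0,g,2g,\ldots,(w-1)g\}$ is an {\em equi-difference} codeword with {\em generator} $g$. Let $M^e(L,w)$ be the greatest size of an $(L,w)$-CAC having only equi-difference codewords.

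\begin{Example}\label{eg}
Let $A=\{0,1,2\}+\{0,11,22\}$, so that $w=9$. In $\Z_{32}$, the set $A$ is equi-difference with generator $11$, and $|\Delta A|=16$. In $\Z_L$ with $L\geq63$, the same nine integers form a two-dimensional progression, and $|\Delta A|=24$.
\end{Example}

\subsection{Notation and basic propositions}

For integers $a$ and $b$, write $[a,b]=\{a,a+1,\ldots,b\}$. We first record a weak form of the bound in \cite{SWC}, with the argument given there.

\begin{Proposition}\label{kneser}
$M(L,w)\leq L/(2w-2)+w$.
\end{Proposition}

\proof If $|\Delta A|<2w-2$, then by Kneser's theorem $A-A$ is a union of cosets of a nontrivial subgroup. So it contains a subgroup of prime order at most $2w-2$. There are at most $w$ such subgroups of $\Z_L$, and each belongs in this way to at most one codeword. Apply \eqref{total} to the other codewords. \qed

We use Freiman's theorem for abelian groups, due to Green and Ruzsa, in the following form.

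\begin{Theorem}\label{freiman}{\rm\cite{GR,TV}}
There is an absolute integer $K\geq3$ with the following property. Every finite nonempty subset $A$ of an abelian group with $|A-A|\leq4|A|$ lies in a set
$$P=\{g_0+h+n_1g_1+\cdots+n_Kg_K:\ h\in H,\ n_i\in[0,\ell_i-1]\},$$
where $H$ is a finite subgroup, $\ell_1\geq\cdots\geq\ell_K\geq1$, and
\begin{enumerate}
\item[{\rm(1)}] the sums $h+n_1g_1+\cdots+n_Kg_K$ with $h\in H$ and $|n_i|<\ell_i$ are all distinct;
\item[{\rm(2)}] $|P|=|H|\ell_1\cdots\ell_K\leq K|A|$.
\end{enumerate}
\end{Theorem}

Here the Pl\"unnecke--Ruzsa inequality gives $|A+A|\leq16|A|$, so \cite[Theorem 1.1]{GR} places $A$ in a coset progression of bounded rank and size $O(|A|)$. By \cite[Corollary 1.18]{TV}, this progression may be taken to be $2$-proper, which is (1). Sides with $\ell_i=1$ are added to make the rank exactly $K$.

The next proposition is a discrete Brunn--Minkowski inequality. Its proof by compression follows Bollob\'as and Leader \cite{BL} and Green and Tao \cite{GT}.

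\begin{Proposition}\label{bm}
Let $d\geq2$, $\ell_1\geq\cdots\geq\ell_d\geq1$ and $U\subseteq\prod_{i=1}^d[0,\ell_i-1]$. Then
$$|U-U|\geq2^d|U|-d\,2^{d-1}\ell_1\cdots\ell_{d-1}.$$
\end{Proposition}

\proof Assume $U\neq\emptyset$ and put $V=(\ell_1-1,\ldots,\ell_d-1)-U$. Then $V$ lies in the same box and $|U+V|=|U-U|$.

To compress a set in direction $i$, replace its intersection with each line in that direction by the initial segment $0,1,\ldots$ of the same size. Suppose that $U$ and $V$ have $u\geq1$ and $v\geq1$ points on two such lines. The sum of these two parts has at least $u+v-1$ points, and after compression it is the initial segment with exactly $u+v-1$ points. Hence compressing both sets does not increase the size of $U+V$ on any line. A compression that changes a set lowers the total of its coordinates. So after finitely many steps we may assume that $U$ and $V$ are down-sets of $\Z_{\geq0}^d$. Then $S=U+V$ is also a down-set.

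Put $S^+=S+\{0,1\}^d\subseteq\prod_i[0,2\ell_i-1]$, and let $E$ be the closed unit cube in $\mathbb R^d$. Since $(U+E)+(V+E)=S^++E$, the Brunn--Minkowski inequality gives $|S^+|\geq2^d|U|$. At most $d\,2^{d-1}\ell_1\cdots\ell_{d-1}$ points of $S^+$ have a zero coordinate. All the others lie in $S+(1,\ldots,1)$, because $S$ is a down-set. \qed

Call $X\subseteq\Z_L$ a {\em $k$-blocking set} if it meets $\{a,2a,\ldots,ka\}$ for every $a\in\Z_L$. Let $\tau(L,k)$ be the least size of a $k$-blocking set. It is nonincreasing in $k$. The corresponding problem in the integers was solved by Erd\H{o}s and Spencer.

\begin{Theorem}\label{es}{\rm\cite{ES}}
For $k\geq2$, let $f_k(n)$ be the least size of a subset of $[1,n]$ that meets $\{a,2a,\ldots,ka\}$ for all integers $1\leq a\leq n/k$. Then $f_k(n)\sim c_kn$ as $n\to\infty$, where $c_k=\Theta(1/(k\log k))$.
\end{Theorem}

\section{\label{upper}Upper bound on the size of $(L,w)$-CACs}

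Let $K$ be as in Theorem \ref{freiman}, and fix the absolute constant $B=2K(3K)^K$. Say that a codeword $A$ is {\em $k$-long} if there is $g\in\Z_L$ such that
$$\Delta A\cap\{jg,2jg,\ldots,Bjg\}\neq\emptyset\qquad\hbox{for every }j\in[1,k].$$
Every codeword is $0$-long, and a $k$-long codeword is $k'$-long for all $k'\leq k$. We sort the codewords as follows.
\begin{itemize}
\item[]\textbf{Type $*$}: some subgroup $H$ of $\Z_L$ satisfies $|H|\leq Bw$ and $|\Delta A\cap H|\geq|H|/B$;
\item[]\textbf{Type $k$}: $A$ is not of Type $*$, and $k$ is the largest integer in $[0,w]$ for which $A$ is $k$-long.
\end{itemize}

The following lemma says that a codeword can save differences, compared with $4w$, only in proportion to its type. For sets of integers, the role of the threshold $4$ is familiar from Freiman's $2^n$-theorem \cite{Bilu,GT} and from \cite{EGM}.

\begin{Lemma}\label{type}
If $k\in[0,w]$ and $A$ is of Type $k$, then $|\Delta A|\geq4w-B(k+1)$.
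\end{Lemma}

\proof We may assume that $|A-A|\leq4w$. Take $P$ from Theorem \ref{freiman}. Some coset of $H$ contains at least $|H|/K$ elements of $A$. If $|H|\geq2K$, then $|\Delta A\cap H|\geq|H|/K-1\geq|H|/(2K)$. As $|H|\leq Kw$, this would put $A$ in Type $*$. Hence $|H|<2K$.

By Theorem \ref{freiman}(1), the elements of $A$ and of $A-A$ have well-defined coordinates $n_1,\ldots,n_K$, and coordinates subtract when elements do. Let $d\in\{2,3\}$ and $m=|H|\ell_{d+1}\cdots\ell_K$. For $t\in[1,m]$, let $U_t$ be the set of $x\in\Z^d$ such that at least $t$ elements of $A$ have $(n_1,\ldots,n_d)=x$. Then $\sum_t|U_t|=w$. If $z\in U_t-U_t$, then at least $t$ elements of $A-A$ have $(n_1,\ldots,n_d)=z$. So Proposition \ref{bm} gives
\begin{equation}\label{layers}
|A-A|\geq\sum_{t=1}^m|U_t-U_t|\geq2^dw-d\,2^{d-1}\frac{|P|}{\ell_d}\geq2^dw-d\,2^{d-1}\frac{Kw}{\ell_d}.
\end{equation}
With $d=3$ this reads $4w\geq8w-12Kw/\ell_3$, so $\ell_3\leq3K$. Consequently
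$$w\leq|P|\leq2K(3K)^{K-2}\ell_1\ell_2.$$
With $d=2$, \eqref{layers} now yields
$$|A-A|\geq4w-\frac{4Kw}{\ell_2}\geq4w-(3K)^K\ell_1.$$
Put $k_0=\lfloor\ell_1/(2K)\rfloor$. Then $k_0\leq w$ and $\ell_1\leq2K(k_0+1)-1$, so $|\Delta A|\geq4w-B(k_0+1)$.

It remains to show that $A$ is $k_0$-long, for then $k\geq k_0$. The set $P$ is partitioned into progressions $\{x+ng_1:n\in[0,\ell_1-1]\}$, and one of them contains at least $\ell_1/K$ elements of $A$. Let $J\subseteq[0,\ell_1-1]$ be the set of the corresponding values of $n$. For $j\in[1,k_0]$, the sets $J,J+j,\ldots,J+2Kj$ lie in $[0,2\ell_1-1]$, and their sizes add up to more than $2\ell_1$. So two of them meet. Hence $ij\in J-J$ for some $i\in[1,2K]$, and $ijg_1\in\Delta A$. \qed

\subsection{General upper bound}

Fix an $(L,w)$-CAC. Let $N_*$ and $N_k$ be the numbers of its codewords of Type $*$ and Type $k$, respectively.

\begin{Lemma}\label{star}
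$N_*\leq B^2w$.
\end{Lemma}

\proof The cyclic group $\Z_L$ has at most $Bw$ subgroups $H$ with $|H|\leq Bw$. For each of them, at most $B$ of the disjoint sets $\Delta A$ can contain $|H|/B$ or more elements of $H$. \qed

\begin{Lemma}\label{long}
For every $k\in[1,w]$, $N_k+N_{k+1}+\cdots+N_w\leq B\,\tau(L,k)$.
\end{Lemma}

\proof Let $X$ be a $k$-blocking set of size $\tau(L,k)$, and put $X'=\{ix:i\in[1,B],\ x\in X\}$. Suppose that $A$ is $k$-long with respect to $g$. Some $j\in[1,k]$ has $jg\in X$, and then some $i\in[1,B]$ has $ijg\in\Delta A$. Thus $\Delta A$ meets $X'$. The sets $\Delta A$ are disjoint, so there are at most $|X'|\leq B|X|$ such codewords. \qed

\begin{Theorem}\label{general}
For all positive integers $L$, $h$ and $w\geq3$,
$$M(L,w)\leq\frac{L}{4w}+B^2\left(\frac{hL}{w^2}+\frac1w\sum_{k=h}^w\tau(L,k)+w\right),$$
where the sum is empty if $h>w$.
\end{Theorem}

\proof Put $N=N_0+\cdots+N_w$, so that $N\leq2L/w$. By \eqref{total} and Lemma \ref{type},
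$$4wN\leq L+B\sum_{k=0}^w(k+1)N_k=L+B\sum_{k=0}^w(N_k+\cdots+N_w).$$
Bound the terms with $k<h$ by $2L/w$, and the others by Lemma \ref{long}. This gives
$$4wN\leq L+\frac{2BhL}{w}+B^2\sum_{k=h}^w\tau(L,k).$$
Divide by $4w$ and add the bound of Lemma \ref{star}. \qed

\subsection{Small blocking sets for two classes of lengths}

If $L$ is coprime to $k!$, then $\tau(L,k)\geq L/k$, and Theorem \ref{general} gives nothing new. We now show that $\tau(L,k)$ is much smaller for suitable composite lengths.

\begin{Lemma}\label{block-1}
Let $s$ be squarefree, $s\mid D$ and $Ds^2\mid L$. Then $\Z_L$ has a $D$-blocking set $X$ with $X=-X$ and
$$|X|=\frac LD\prod_{p\mid s}\left(1-\frac1p+\frac1{p^2}\right)\leq3\,\frac{\varphi(s)}{s}\cdot\frac LD,$$
where $p$ runs over primes.
\end{Lemma}

\proof Call an integer $z$ {\em admissible} if every prime $p\mid s$ that divides $z$ satisfies $p^2\mid z$. Let $X$ consist of the residues of $Dz$ with $z$ admissible. Then $X=-X$. Admissibility depends only on $z$ modulo $s^2$, and $s^2\mid L/D$, so the formula for $|X|$ follows from the Chinese remainder theorem. The inequality holds because
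$$1-\frac1p+\frac1{p^2}=\left(1-\frac1p\right)\left(1+\frac1{p(p-1)}\right)\quad\hbox{and}\quad\sum_{n\geq2}\frac1{n(n-1)}=1.$$
Given an integer $a$, let $b$ be the product of the primes $p\mid s$ with $p\mid a$ and $p^2\nmid a$. Then $a/b$ is admissible, $D/b\in[1,D]$, and $(D/b)a=D(a/b)$ lies in $X$. \qed

The next lemma transfers Theorem \ref{es} to cyclic groups.

\begin{Lemma}\label{block-2}
For every $k\geq2$ there is a positive integer $Q_k$ such that $\tau(L,k)=O(L/(k\log k))$ whenever $Q_k\mid L$. The implied constant is absolute.
\end{Lemma}

\proof Call a positive integer {\em smooth} if all its prime factors are at most $k$, and {\em rough} if it is coprime to $k!$. Every positive integer is uniquely the product of a smooth part and a rough part. The rough integers have density $\theta=\prod_{p\leq k}(1-1/p)$. Choose an integer $t$ with $2^t\geq k^3$, and let $F$ be the finite set of smooth integers not divisible by the $t$-th power of any prime. We first find a finite set $Y$ of smooth integers such that
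\begin{equation}\label{Y}
Y\cap\{a,2a,\ldots,ka\}\neq\emptyset\ \hbox{ for all }a\in F,\qquad\theta\sum_{y\in Y}\frac1y\leq12c_k.
\end{equation}

Choose $i_0\geq2$ with $f_k(2^i)\leq2c_k2^i$ for all $i\geq i_0$. For such an $i$ and $n=2^i$, take a set attaining $f_k(n)$. Replace each of its elements $z\leq n/4$ by the multiple $2^ez$ with $n/4<2^ez\leq n/2$. The resulting set $S_i$ has $\sum_{z\in S_i}1/z\leq8c_k$. It still meets $\{a,\ldots,ka\}$ when $n/(2k)<a\leq n/k$, because then $n/2<ka$. So for large $I$, the set $S=S_{i_0}\cup\cdots\cup S_I$ meets $\{a,\ldots,ka\}$ whenever $2^{i_0}\leq a\leq2^I/k$.

Let ${\cal R}$ be the set of rough $r$ with $2^{i_0}\leq r\leq2^I/(k\max F)$. For $r\in{\cal R}$, let $Y_r$ be the set of smooth $y$ with $ry\in S$. It meets $\{a,\ldots,ka\}$ for all $a\in F$, since $S$ meets $\{ra,\ldots,kra\}$. Moreover,
$$\sum_{r\in{\cal R}}\frac1r\sum_{y\in Y_r}\frac1y\leq\sum_{z\in S}\frac1z\leq8c_kI,\qquad\sum_{r\in{\cal R}}\frac1r=\theta I\log2+O_k(1).$$
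As $8/\log2<12$, some $Y_r$ satisfies \eqref{Y} when $I$ is large.

Now let $X$ be the set of positive integers which have smooth part in $Y$ or are divisible by $p^t$ for some prime $p\leq k$. The integers with smooth part $y$ form a periodic set of density $\theta/y$. So $X$ is periodic, with period $Q_k$ say, and its density is at most $12c_k+k2^{-t}=O(1/(k\log k))$. If the smooth part of $a$ is not in $F$, then $a\in X$. Otherwise $ja\in X$ for some $j\in[1,k]$ by \eqref{Y}. Hence, when $Q_k\mid L$, the image of $X$ in $\Z_L$ is a $k$-blocking set of the same density. \qed

\subsection{Fixed weights}

Since $B$ is large, Lemma \ref{type} says nothing for small $w$. There we use the following consequence of a standard rectification argument.

\begin{Lemma}\label{rect}
With at most $16^w$ exceptions, every codeword $A$ of an $(L,w)$-{\rm CAC} satisfies one of the following:
\begin{enumerate}
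\item[{\rm(a)}] $A$ is equi-difference with a generator $g$, and the $2w-2$ elements $\pm g,\ldots,\pm(w-1)g$ are distinct;
\item[{\rm(b)}] $|\Delta A|\geq2w$.
\end{enumerate}
\end{Lemma}

\proof At most $16^w$ elements of $\Z_L$ have order at most $4^w$. Discard the codewords having such a difference, and let $A$ be any other codeword. By the pigeonhole principle there is $t\in[1,4^w]$ such that each $ta$ with $a\in A$ is represented by an integer $\psi(a)$ with $|\psi(a)|<L/4$. The map $\psi$ is injective, since no element of $\Delta A$ has order dividing $t$. Put $A'=\psi(A)$.

The integer $\psi(a)-\psi(b)$ is the unique representative of $t(a-b)$ with absolute value less than $L/2$. So $a-b\mapsto\psi(a)-\psi(b)$ is a well-defined surjection from $A-A$ onto $A'-A'$. A set of $w$ integers has $|A'-A'|\geq2w-1$, with equality only for an arithmetic progression. Thus $|\Delta A|\geq2w-2$. If equality holds, then $A'$ is an arithmetic progression and the surjection is a bijection, which gives (a). Otherwise (b) holds, because $\Delta A$ has no element of order $2$ and so has even size. \qed

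\subsection{Proof of Theorem \ref{main-1}}

(1) Apply Theorem \ref{general} with $h=D$. The sum there is at most $w\,\tau(L,D)$, and Lemma \ref{block-1} bounds $\tau(L,D)$.

(2) Let $Q(w)=w^3Q_2\cdots Q_w$ and $h=\lceil w/\log w\rceil$, so that $\sqrt w\leq h\leq w$. If $Q(w)\mid L$, then Lemma \ref{block-2} gives
$$\sum_{k=h}^w\tau(L,k)=O\left(\frac{L}{\log w}\sum_{k=h}^w\frac1k\right)=O\left(\frac{L\log\log w}{\log w}\right).$$
Both $hL/w^2$ and $w$ are $O(L/(w\log w))$. Now apply Theorem \ref{general}.

(3) Let $N_a$ and $N_b$ count the nonexceptional codewords in cases (a) and (b) of Lemma \ref{rect}. Take $X$ from Lemma \ref{block-1} with $D=w-1$ and $s=p$. Each codeword in case (a) has two distinct differences $\pm jg$ in $X$, so $2N_a\leq|X|$. By \eqref{total}, $(2w-2)N_a+2wN_b\leq L$. Adding the two inequalities, we obtain
$$2w(N_a+N_b)\leq L+\frac{L}{w-1}\left(1-\frac{p-1}{p^2}\right)=\frac{wL}{w-1}\left(1-\frac{p-1}{p^2w}\right).$$
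Divide by $2w$ and add the exceptions. \qed

\section{\label{con}Constructions}

The first two constructions are not new. The first is the Chinese remainder construction of protocol sequences (cf. \cite{SZW}). The second is padding with zeros, as used for extended prime codes \cite{YK}.

\begin{Construction}\label{crt}{\rm(Product Construction)}
If $p\geq2w$ is a prime, then there is a $((2w-1)p,w)$-{\rm CAC} with $p$ codewords.
\end{Construction}

\proof Identify the group with $\Z_{2w-1}\times\Z_p$. For $g\in\Z_p$, take the codeword $\{(j,jg):j\in[0,w-1]\}$. Its differences are $(j,jg)$ with $0<|j|<w$. The first coordinate determines $j$, and the second then determines $g$. \qed

Let $M_0(n,w)$ be the greatest number of $w$-subsets of $[1,n]$ whose sets of nonzero integer differences are pairwise disjoint.

\begin{Construction}\label{pad}{\rm(Padding Construction)}
If $L'\leq n$ and $L\geq2n-1$, then
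$$M(L',w)\leq M_0(n,w)\leq M(L,w).$$
\end{Construction}

\proof Represent the codewords of an $(L',w)$-CAC by subsets of $[1,L']$. Differences that are distinct modulo $L'$ are distinct integers, which gives the first inequality. The second holds because $[1-n,n-1]$ maps injectively into $\Z_L$. \qed

Padding typically turns an equi-difference codeword into a two-dimensional set, as in Example \ref{eg}. Theorem \ref{main-1} shows that for some lengths this simple device is asymptotically the best possible.

Call $T\subseteq\Gamma_k$ a {\em packing set} if the sets $\{t,2t,\ldots,kt\}$ with $t\in T$ are pairwise disjoint. The next construction carries packing sets over to $\Z_L$. It uses a random ordering in the manner of standard proofs of Rokhlin-type lemmas.

\begin{Construction}\label{tile}{\rm(Tiling Construction)}
Fix $w\geq3$, and suppose that $\Gamma_{w-1}$ is a union of $m$ packing sets. Then $M^e(L,w)\geq(1-o(1))L/(2m)$ as $L\to\infty$ through the integers coprime to $(w-1)!$.
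\end{Construction}

\proof Put $k=w-1$. Let $\Omega$ be the set of the $(L-1)/2$ pairs $\{g,-g\}$ of nonzero elements of $\Z_L$. The group $\Gamma_k$ acts on $\Omega$ by multiplication. A fixed point of $u/v\neq1$ comes from a solution of $(u\pm v)g=0$, so the number of such fixed points is bounded independently of $L$.

Fix $\varepsilon>0$. Let $F$ be the set of products $\prod_{p\leq k}p^{e_p}$ with all $e_p\in[0,\ell]$, and put $F'=\bigcup_{j=1}^kjF$. Choose $\ell$ so large that $|\bigcap_{j=1}^kjF|\geq(1-\varepsilon)|F'|$. Call $x\in\Omega$ {\em free} if the points $\gamma x$ with $\gamma\in F'$ are distinct. All but $O_{w,\varepsilon}(1)$ points are free.

Order $\Omega$ uniformly at random. Call a free point $x$ {\em good} if the first point of $F'x$ lies in $jFx$ for every $j\in[1,k]$. This has probability at least $1-\varepsilon$. Fix an ordering in which at least this proportion of the free points are good.

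For $y\in\Omega$ with $|Fy|=|F|$, let $f(y)$ be the element of $F$ for which $f(y)y$ is the first point of $Fy$, and put $\lambda(y)=f(y)^{-1}$. If $x$ is good and $j\in[1,k]$, then $f(x)$ and $f(jx)$ are defined and $f(jx)jx=f(x)x$. Since $x$ is free, $f(jx)j=f(x)$. That is,
\begin{equation}\label{equivariant}
\lambda(jx)=j\lambda(x).
\end{equation}
One of the $m$ packing sets, say $T$, contains $\lambda(x)$ for at least a proportion $1/m$ of the good points $x$. Let $G$ be the set of these points. Suppose that $jx=j'x'$ with $x,x'\in G$ and $j,j'\in[1,k]$. Then $j\lambda(x)=j'\lambda(x')$ by \eqref{equivariant}. As $T$ is a packing set, $j=j'$, and hence $x=x'$.

So taking one generator from each pair in $G$ gives an equi-difference CAC. It has at least $(1-\varepsilon)L/(2m)-O_{w,\varepsilon}(1)$ codewords, and $\varepsilon$ is arbitrary. \qed

\section{\label{det}Asymptotic determination of $M(L,w)$ for the worst lengths and for lengths coprime to $(w-1)!$}

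\subsection{Proof of Theorem \ref{main-2}}

\begin{Lemma}\label{lower}
As $L\to\infty$, $M(L,w)\geq(1-o(1))L/(4w-2)$ uniformly for $3\leq w\leq\sqrt L/4$.
\end{Lemma}

\proof Put $x=L/(4w-2)$, so that $x>\sqrt L\geq4w$. Let $p$ be the largest prime not exceeding $x$. Then $p>x/2>2w$ by Bertrand's postulate, and $p=(1-o(1))x$ by the prime number theorem. Apply Construction \ref{crt}, and then Construction \ref{pad} with $L'=n=(2w-1)p\leq L/2$. \qed

Part (1) of Theorem \ref{main-2} follows from Lemma \ref{lower} and Theorem \ref{main-1}(2),(3). The displayed bounds in part (2) follow from Lemma \ref{lower} and Proposition \ref{kneser} when $R$ is large.

For the remaining assertions, choose $0<\eta<1$ with $C\eta\leq\varepsilon/3$. Since $\sum1/p$ diverges, there is a squarefree $s$ with $2C\varphi(s)/(s\eta)\leq\varepsilon/3$. Take $R\geq\max\{3C/\varepsilon,\,s/\eta,\,s^3\}$. For $w\geq R$ and $L\geq Rw^2$, put $x=\eta w/s\geq1$, and consider the condition
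\begin{equation}\label{window}
s^3d\mid L\quad\hbox{for some integer $d$ with }x/2<d\leq x.
\end{equation}
If it holds, then Theorem \ref{main-1}(1) with $D=sd$ gives
$$M(L,w)\leq\frac Lw\left(\frac14+C\eta+\frac{2C\varphi(s)}{s\eta}+\frac CR\right)\leq\left(\frac14+\varepsilon\right)\frac Lw.$$
Every multiple of $s^3\lfloor x\rfloor$ satisfies \eqref{window}, and $s^3\lfloor x\rfloor\leq Rw$. This proves the assertion on consecutive lengths.

Finally let $L=n!$. By enlarging $R$, we may assume that $n$ is so large that $L/s^3=2^vm$ for integers $v$ and $m$ with $m$ odd and $2^v\geq n$. Note that $2^vm\geq w^2\geq x$. Let $u$ be the largest divisor of $m$ with $u\leq x$. Either $u=m$, or $up>x$ for some prime $p\leq n$. In both cases $2^vu\geq x$. So one of $u,2u,\ldots,2^vu$ can serve as $d$ in \eqref{window}. \qed

We record two consequences. The first shows that in an interval of integers there is no dependence on the arithmetic of the length.

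\begin{Corollary}\label{interval}
If $w\to\infty$ and $n/w^2\to\infty$, then $M_0(n,w)\sim n/(2w)$.
\end{Corollary}

\proof Use Construction \ref{pad}. For the lower bound, take the code of Construction \ref{crt} with the largest prime $p\leq n/(2w-1)$. For the upper bound, Theorem \ref{main-2}(2) provides $L\in[2n,2n+Rw]$ with $M(L,w)\leq(\frac14+\varepsilon)L/w$. \qed

The second shows that, at the worst lengths, equi-difference codes fall short of optimal codes by a factor of order $\log w$.

\begin{Corollary}\label{equi}
$\displaystyle\liminf_{L\to\infty}\frac{M^e(L,w)}{L}=\Theta\left(\frac1{w\log w}\right)$.
\end{Corollary}

\proof Put $k=w-1$. Every equi-difference codeword has a difference in any $k$-blocking set, so $M^e(L,w)\leq\tau(L,k)$. Lemma \ref{block-2} gives the upper bound. For the lower bound, take as generators the positive integers $g<L/(2k)$ coprime to $k!$. The products $jg$ with $j\in[1,k]$ are distinct positive integers less than $L/2$. So we obtain a CAC of size $\frac{L}{2k}\prod_{p\leq k}(1-1/p)-O_w(1)$, and Mertens' theorem finishes the proof. \qed

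\subsection{Proof of Theorem \ref{main-3}}

Put $k=w-1$.

(1) Since $q>k$, reduction modulo $q$ maps $\Gamma_k$ into the nonzero residues. Each fiber is a packing set, because $1,\ldots,k$ are distinct modulo $q$. Apply Construction \ref{tile} with $m=q-1$.

(2) If $T$ shows that $k$ is a tiling number, then $\Gamma_k$ is the union of the packing sets $T,2T,\ldots,kT$. Apply Construction \ref{tile} with $m=k$, together with Proposition \ref{kneser}.

(3) Suppose that $M(L,w)\geq(1-o(1))L/(2k)$ along an infinite sequence of lengths coprime to $k!$. We show that $k$ is a tiling number. In an optimal code, let $N_a$ and $N_b$ count the nonexceptional codewords in the two cases of Lemma \ref{rect}. By \eqref{total}, $2k(N_a+N_b)+2N_b\leq L$. Hence $N_b=o(L)$ and $2kN_a=L-o(L)$.

Let $\Omega$ be as in the proof of Construction \ref{tile}, and let $G\subseteq\Omega$ consist of one generating pair for each codeword in case (a). All but $o(L)$ points of $\Omega$ are of the form $jy$ with $j\in[1,k]$ and $y\in G$, and no point has two such representations.

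Let $F$ be any finite subset of $\Gamma_k$. Each element of $F$ permutes $\Omega$. So for large $L$ in the sequence, there is $x\in\Omega$ such that every point of $Fx$ is represented. Put $T_F=\{\gamma\in\Gamma_k:\gamma x\in G\}$. For every $\gamma\in F$, exactly one $j\in[1,k]$ satisfies $\gamma/j\in T_F$. Each of these conditions involves only finitely many elements of $\Gamma_k$. By compactness of $\{0,1\}^{\Gamma_k}$, a single set $T$ satisfies them for all $\gamma\in\Gamma_k$. Thus $k$ is a tiling number. \qed

\section{\label{conclusion}Concluding remarks}

For large $w$ and $L/w^2$, Theorem \ref{main-2} confines $wM(L,w)/L$ asymptotically between $1/4$ and $1/2$. Both ends are attained: the first by factorials, and the second by the lengths in Construction \ref{crt}.

The lengths near the lower end are not especially rare. Ford \cite{Ford} proved that the integers with a divisor $d$ satisfying $x/2<d\leq x$ have density of order $(\log x)^{-\delta}(\log\log x)^{-3/2}$, where $\delta=0.086\ldots$. By \eqref{window}, for fixed $\varepsilon$ and large $w$, the lengths with $M(L,w)\leq(\frac14+\varepsilon)L/w$ therefore have lower density at least $(\log w)^{-0.09}$. In comparison, the lengths in Theorem \ref{main-3} have density of order $1/\log w$.

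The constant $C$ comes from Freiman's theorem and is very large. The results here determine $\alpha(w)$ asymptotically, but they do not give its exact value for any fixed $w\geq4$. We also do not know whether the relative error $O(\log\log w/\log w)$ is sharp. For every fixed $w$, we conjecture that $M(n!,w)/n!$ converges to $\alpha(w)$. By Theorem \ref{thm-three}, this is true for $w=3$.

\end{document}
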